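\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\trunc}[1]{\lfloor #1\rfloor}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}

\begin{center}
\Large THE MINIMAL DELAY IN DETECTING A UNIT ROOT
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{quote}\small
\textsc{Abstract.} A stationary time series is monitored in order to detect the moment at which it acquires a unit root. We determine how early a signal can be given. The in-control process belongs to a nonparametric class containing the usual ARMA, GARCH, threshold and random coefficient models, and the process after the change is $I(1)$ with dependent increments. For a time horizon $N$ the minimal delay is of smaller order than $\log N$, and we obtain its rate, its constant and its limit law. For Gaussian ARMA processes it is proportional to $(\log N/\int_0^1B(r)^2dr)^{1/2}$, where $B$ is Brownian motion. For Student or GARCH errors it is of order $\log N/\log\log N$. The lower bound applies to every stopping time, including those which know the laws of both regimes. It is attained, up to a factor arbitrarily close to one, by a CUSUM procedure based on longest runs which knows neither law. The false alarm probability of this procedure tends to zero even if monitoring never ends. We also find the minimal delay for nearly integrated Gaussian autoregressions, and show that the best rate is $N^{1/3}$ if $I(0)$ means only that a functional central limit theorem holds.
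\end{quote}

\section*{Introduction}

Whether the shocks to a series die out or persist is among the first things an analyst needs to know, and the answer may change while the series is being observed. The tests of Dickey and Fuller (1979) and Kwiatkowski et al.\ (1992) address the question for a fixed sample. Kim (2000) and Busetti and Taylor (2004) search for a change in persistence retrospectively. Steland (2007) studied the sequential problem. He proposed to stop when a kernel-weighted variance ratio crosses a control limit, derived the limit laws of these stopping times, and found in simulations that the signal often comes early. His theorems describe the stopping time as a fraction of the time horizon $N$. They leave open the question which motivates monitoring in the first place: how soon after the change can a signal be given, and by which procedure? We answer this question for a change from $I(0)$ to $I(1)$.

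The simplest instance is
$$
Y_t=\phi_tY_{t-1}+e_t,\qquad \phi_t=\begin{cases}\phi\in(-1,1),&t\le\nu,\\ 1,&t>\nu,\end{cases}
$$
with i.i.d.\ centred normal errors, where monitoring runs from $\trunc{\kappa N}$ to $N$ and the change-point $\nu$ is unknown. Here the minimal delay turns out to be asymptotically distributed as
\begin{equation}\label{intro}
\frac1{1-\phi}\left(\frac{2\log N}{\int_0^1B(r)^2\,dr}\right)^{1/2}.
\end{equation}
In the classical theory of quickest detection the delay would be $\log N$ divided by a Kullback--Leibler number. In our problem that number is infinite, and the delay remains random in the limit.

The mechanism behind (\ref{intro}) is not tied to normality or linearity. An integrated series wanders to high levels and stays near them for a long time. A stationary series can stay near a high level $y$ only with a small probability, say $e^{-v(y)}$ per observation. We call $v$ the \emph{holding cost}. Theorem~\ref{Lower} shows that no procedure can signal before the costs $v(Y_{\nu+1}),v(Y_{\nu+2}),\dots$ have added up to about $\log N$. The function $v$ depends on both the tails and the dynamics of the in-control process, but it can be read off the data: the longest stay near $y$ among $t$ observations has length about $\log t/v(y)$. Theorem~\ref{Upper} shows that a CUSUM of the resulting estimates signals as soon as the lower bound allows. It fits no model and needs neither a bandwidth nor an estimate of a long-run variance.

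Several lines of earlier work are related. In the monitoring framework of Chu, Stinchcombe and White (1996), delays have been derived for particular detectors. The closest result is that of Horv\'ath, Liu and Lu (2020, Theorem~3.3). If a random walk begins shortly after a training sample of size $M$, their weighted residual CUSUM stops after an order of $M^{(1-2\gamma)/(3-2\gamma)}$ observations, where $\gamma\in[0,1/2)$ is the exponent of the weight. Trapani and Whitehouse (2020) monitor cointegrating relations. Horv\'ath and Trapani (2023) monitor random coefficient autoregressions for changes in persistence, and remark that they know of no optimality results on the timing of detection.

Optimality theory goes back to Lorden (1971). It was extended to dependent data by Lai (1998), whose change of measure argument we adapt, and by Pergamenchtchikov and Tartakovsky (2015). Liang, Tartakovsky and Veeravalli (2021) allow nonstationary observations after the change. These results take the in-control law as known and require a law of large numbers for the log-likelihood ratio, which fails in the example above. Moustakides (2004) proved that the CUSUM is optimal for known It\^o processes when time is measured by accumulated information. The first passage time of $\int B^2$ is familiar from sequential estimation and testing at a unit root, see Lai and Siegmund (1983) and Nagai, Nishiyama and Hitomi (2018). Our procedure combines the recursion of Page (1954) with the longest-run law of Erd\H{o}s and R\'enyi (1970). Runs in a training sample were used in a different way, to calibrate bubble detectors, by Astill et al.\ (2018).

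Section~\ref{Model} gives the assumptions and defines the procedure. Section~\ref{Null} studies it when there is no change. Section~\ref{CP} contains the lower bound and its attainment, followed by the results on nearly integrated processes, on the full $I(0)$ class and on the reverse change. Section~\ref{Examples} verifies the assumptions and computes the delay for standard models.

\section{Preliminaries, assumptions, and the procedure}\label{Model}

Let $\{(X_t,u_t):t\in\mathbb Z\}$ be strictly stationary with finite second moments, and let $\{X_t\}$ be ergodic. We assume that $\{u_t\}$ is $I(0)$ in the sense that
\begin{equation}\label{FCLT}
n^{-1/2}\sum_{i=1}^{\trunc{ns}}u_i\Rightarrow\sigma B(s)\qquad\text{in }D[0,1]
\end{equation}
for some $0<\sigma<\infty$. Here $B$ is standard Brownian motion and $\Rightarrow$ denotes weak convergence. The change-point model is
\begin{equation}\label{CPM}
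Y_t=\begin{cases}X_t,&t\le\nu,\\ Y_{t-1}+u_t,&t>\nu.\end{cases}
\end{equation}
We write $P_\nu$ for the corresponding probability, and $P_\infty$ if there is no change. The two sequences may depend on each other. The choice $u_t=X_t$ gives the $I(0)$-to-$I(1)$ model of Steland (2007). Only $Y_1,Y_2,\dots$ are observed, but in the proofs we use the full history $\bY_t=(Y_t,Y_{t-1},\dots)$ and $\calF_t=\sigma(\bY_t)$. The sequence $\bX_t$ is defined in the same way.

For a sequence $\by=(y_0,y_1,\dots)$, in which $y_i$ stands for the value $i$ steps back, put
$$
\|\by\|=\sup_{j\ge1}\Big(\frac1j\sum_{i<j}y_i^2\Big)^{1/2}.
$$
The ergodic theorem gives $\|\bX_t\|<\infty$ a.s. If $\|\by\|\le K$ and finitely many values of modulus at most $K$ are put in front of $\by$, then the new sequence also has norm at most $K$. Let
$$
\calH=\Big\{\by:\ |y_0|\ge3,\quad\max_{i\le|y_0|^{1/2}}|y_i-y_0|\le|y_0|^{3/4},\quad\|\by\|\le|y_0|\log|y_0|\Big\}.
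$$
These are the histories which have been near their present level for some time and were not much larger before.

We assume that, given $X_{t-i}=y_i$ for all $i\ge1$, the variable $X_t$ has a Lebesgue density $y_0\mapsto f(\by)$, and we fix a version defined for all $\by$ with $\|\by\|<\infty$. Let $V:[0,\infty)\to[1,\infty)$ be nondecreasing, unbounded and regularly varying with index $p\ge0$. For constants $a_+,a_->0$ put $v(y)=a_+V(y)$ if $y\ge0$ and $v(y)=a_-V(|y|)$ if $y<0$. The following conditions hold throughout, except where stated otherwise.

\begin{itemize}
\item[(A1)] There are $C<\infty$ and $q\in\mathbb N$ such that, with $Q(\by)=\sum_{i<q}(y_i-y_{i+1})^2$,
$$-C\le-\log f(\by)\le C\,[V(\|\by\|)+Q(\by)].$$
\item[(A2)] $-\log f(\by)/v(y_0)\to1$ as $|y_0|\to\infty$, uniformly in $\by\in\calH$.
\item[(A3)] Given $\{(X_s,u_s):s<t\}$, the variable $u_t$ has a Lebesgue density bounded by a constant $C_0\ge1$.
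\end{itemize}

Condition (A2) says that $v$ is the holding cost, and (A1) is a crude bound for all other histories. Condition (A3) is needed only for the lower bound. No mixing condition is imposed.

\emph{The procedure.} Put $Z_t=\trunc{Y_t}$. We call the time $t$ \emph{steady}, and write $\chi_t=1$, if $(Y_t,\dots,Y_1,0,0,\dots)\in\calH$. Otherwise $\chi_t=0$. For an integer $z\ne0$ let $M_t(z)$ be the length of the longest run of consecutive times $s\in\{1,\dots,t-1\}$ with $\chi_s=1$ and $Z_s=z$, and let $M_t(z)=0$ if there is no such time. We estimate the holding cost by
$$
\widehat v_t(z)=\frac{\log t}{M_t(z)+|z|^{3/2}}.
$$
For $t\ge3$ define the score
\begin{equation}\label{score}
\xi_t=\eins\big(\chi_t=1,\ |Z_t|\ge\log\log t\big)\Big[\widehat v_t(Z_t)-2\log(1+|Z_t-Z_{t-1}|)\Big]-1
\end{equation}
and its CUSUM $W_t=\max(W_{t-1},0)+\xi_t$, with $W_2=0$. If monitoring starts at time $k\ge3$ and the control limit is $c>0$, the procedure stops at
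$$
R_k(c)=\min\{t\ge k:W_t\ge c\log t\},
$$
where $\min\emptyset=\infty$. Ignoring the correction terms, an observation at level $z$ uses up the fraction $1/M_t(z)$ of a budget, and the procedure signals when a recent stretch of data has used up $c$ budgets. It depends on nothing but the observations, $k$ and $c$.

\emph{The benchmark.} For $a>0$ put
$$
J_{\nu,j}=\sum_{i=1}^jv(Y_{\nu+i}),\qquad D_\nu(a)=\min\{j:J_{\nu,j}\ge a\log\nu\},\qquad D_\nu=D_\nu(1).
$$
We shall see that $D_\nu$ is the minimal delay. Its order of magnitude is
$$
d_\nu=\inf\{x>0:xV(\sigma\sqrt x)\ge\log\nu\}.
$$
We use two facts on regular variation (Bingham, Goldie and Teugels, 1987, Theorems 1.5.2 and 1.5.12). First, $V(bx)/V(b)\to x^p$ as $b\to\infty$, uniformly for $x$ in compact subsets of $(0,\infty)$. Second, $d_\nu$ is a regularly varying function of $\log\nu$ with index $2/(2+p)$, and
\begin{equation}\label{dnu}
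d_\nu V(\sigma\sqrt{d_\nu})\sim\log\nu .
\end{equation}
In particular $d_\nu=o(\log\nu)$, because $V$ is unbounded, and $d_\nu/d_N\to1$ uniformly in $\trunc{\kappa N}\le\nu\le N$ for fixed $\kappa\in(0,1)$.

Finally, let $h(x)=a_+x^p$ for $x>0$, $h(x)=a_-|x|^p$ for $x<0$ and $h(0)=0$, and put
$$
\Lambda(s)=\int_0^sh(B(r))\,dr,\qquad\tau(a)=\inf\{s:\Lambda(s)\ge a\},\qquad\tau=\tau(1).
$$
Almost surely $\Lambda$ is continuous, strictly increasing and unbounded. Hence $\tau(a)$ is continuous and strictly increasing in $a$. Brownian scaling gives
\begin{equation}\label{tau}
\tau(a)\stackrel d=\big(a/\Lambda(1)\big)^{2/(2+p)}.
\end{equation}

\section{Asymptotic results for the in-control process}\label{Null}

In this section all probabilities are computed under $P_\infty$. We first check that the unobserved part of the history does not matter at high levels.

\begin{lemma}\label{Cell}
For every $\delta\in(0,1)$ there is a finite $\calF_0$-measurable variable $z_\delta$ such that, for all $t\ge1$ and all integers $z$,
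$$
P_\infty(\chi_t=1,\ Z_t=z\mid\calF_{t-1})\le e^{-(1-\delta)v(z)}\qquad\text{on }\{|z|\ge z_\delta\}.
$$
\end{lemma}

\begin{proof}
Suppose $\chi_t=1$. Then $|Y_t|^{1/2}<t$, since otherwise one of the padding zeros would be within $|Y_t|^{3/4}$ of $Y_t$. So the second condition in $\calH$ involves observed values only. For $j>t$,
$$
\sum_{i<j}Y_{t-i}^2\le t\,(Y_t\log|Y_t|)^2+(j-t)\|\bX_0\|^2 .
$$
Therefore $\bY_t\in\calH$ whenever $\chi_t=1$ and $|Y_t|\ge\|\bX_0\|$. By (A2), and since $v(y)/v(\trunc y)\to1$ as $|y|\to\infty$, we then have $f(\bY_t)\le e^{-(1-\delta)v(Z_t)}$ once $|Z_t|$ exceeds a further constant. Integrate over $Y_t\in[z,z+1)$.
\end{proof}

The next lemma is an Erd\H{o}s--R\'enyi law which is uniform in the level. Part (i) will control false alarms, and part (ii) will show that no speed is lost.

\begin{lemma}\label{Runs}
Let $\eps\in(0,1)$.
\begin{itemize}
\item[(i)] Almost surely, for all large $t$, we have $\widehat v_t(z)\le(1+\eps)v(z)$ for all integers $z$ with $|z|\ge\log\log t$.
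\item[(ii)] With probability tending to one as $t\to\infty$, we have $M_t(z)\le(1+\eps)\log t/v(z)$ for all integers $z$ with $\log\log t\le|z|\le\log t$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $K$ with $P(\|\bX_0\|\le K)>1/2$, and call the time $s$ \emph{calm} if $\|\bX_s\|\le K$. By the ergodic theorem, almost surely at least half of the times $1,\dots,t$ are calm for all large $t$.

Let $t$ be large and $|z|\ge\log\log t$. We have to show that $M_t(z)\ge r$, where
$$
r=\left\lceil\frac{\log t}{(1+\eps)v(z)}-|z|^{3/2}\right\rceil .
$$
We may assume $r\ge1$. Then $|z|\le\log t$ and $L=2|z|+r\le3\log t$. Say that a trial started at a calm time $s\ge1$ succeeds if
$$
Z_{s+i}=\operatorname{sgn}(z)\min(i,|z|),\qquad i=1,\dots,L .
$$
In a successful trial the series climbs to level $z$ in unit steps and stays there. Along every such path $\|\bY_{s+i}\|\le|z|+1$, and $Q(\bY_{s+i})$ is bounded by a constant depending only on $K$ and $q$. For $i>2|z|$ we also have $\bY_{s+i}\in\calH$ and $\chi_{s+i}=1$. A success therefore produces a run of the required length $r$.

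Apply (A1) to the first $2|z|$ steps and (A2) to the last $r$ steps, and integrate over the $L$ unit intervals. With a constant $C_1$ not depending on $t$ or $z$, the probability of success given $\calF_s$ is at least
$$
\exp\big(-v(z)[C_1|z|+(1+\eps/2)r]\big)\ge t^{-1+\eta},\qquad\eta=\frac{\eps}{2+2\eps}.
$$
Here we used that $C_1|z|\le|z|^{3/2}-1$ for large $t$.

Let $s_1$ be the first calm time from $1$ on, and let $s_{j+1}$ be the first calm time from $s_j+L$ on. These are stopping times, and the outcome of the trial started at $s_j$ is known at $s_{j+1}$. If half of the times up to $t$ are calm, then at least $t/(2L)$ of the $s_j$ are at most $t$. In that case the first $m=\trunc{t/(7\log t)}$ trials end before time $t$. The probability that they all fail is at most
$$
(1-t^{-1+\eta})^m\le\exp(-t^{\eta/2}).
$$
This bound is summable over $|z|\le\log t$ and $t$, so the Borel--Cantelli lemma gives (i).

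(ii) Choose $\delta$ with $(1-\delta)(1+\eps)>1$. A run has at most $t$ possible starting points. Iterating Lemma~\ref{Cell}, we obtain on $\{\log\log t\ge z_\delta\}$
$$
P_\infty\big(M_t(z)>(1+\eps)\log t/v(z)\mid\calF_0\big)\le t^{1-(1-\delta)(1+\eps)} .
$$
Now sum over the at most $2\log t$ values of $z$.
\end{proof}

\begin{theorem}\label{Size}
Under $P_\infty$ we have $\max(W_t,0)=O_P(1)$ and
$$
\limsup_{t\to\infty}\frac{W_t}{\log t}\le1\qquad\text{a.s.}
$$
Consequently $P_\infty(R_k(c)<\infty)\to0$ as $k\to\infty$, for every $c>1$.
\end{theorem}

\begin{proof}
Fix $\theta\in(1/2,1)$, and choose $\eps>0$ with $\theta(1+\eps)\le1-2\eps$. Let $G_t$ be the event that $\log\log t\ge z_\eps$ and that the inequalities of Lemma~\ref{Runs}(i) hold at time $t$. This event belongs to $\calF_{t-1}$, and almost surely it occurs for all large $t$. On $G_t$, Lemma~\ref{Cell} yields
$$
E_\infty(e^{\theta\xi_t}\mid\calF_{t-1})\le e^{-\theta}\Big[1+\sum_{|z|\ge\log\log t}e^{-\eps v(z)}(1+|z-Z_{t-1}|)^{-2\theta}\Big].
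$$
Since $2\theta>1$ and $v(z)\to\infty$, the right side is at most $e^{-\theta/2}$ for all $t\ge t_0$, where $t_0$ is not random.

Put $\xi_t'=\xi_t$ if $t\ge t_0$ and $G_t$ occurs, and $\xi'_t=-1$ otherwise. The CUSUM of these scores is $W_t'=\max_{3\le s\le t}\sum_{i=s}^t\xi_i'$. Hence
$$
\sup_tE_\infty e^{\theta W_t'}\le\sum_{j\ge1}e^{-\theta j/2}<\infty .
$$
By Markov's inequality $\max(W'_t,0)=O_P(1)$, and $P_\infty(W_t'\ge c\log t)=O(t^{-\theta c})$ is summable for $c>1/\theta$. Almost surely the two sequences of scores differ in only finitely many terms, so $\sup_t|W_t-W_t'|<\infty$. It follows that $\max(W_t,0)=O_P(1)$ and $\limsup W_t/\log t\le1/\theta$ a.s. Let $\theta\uparrow1$.
\end{proof}

\section{Change-point models}\label{CP}

Whenever a time horizon $N$ appears, monitoring starts at $k=\trunc{\kappa N}$ for a fixed $\kappa\in(0,1)$. A lower bound cannot hold at each single change-point, because $T=\nu+1$ is a stopping time. We therefore average over the monitoring period and write, for events $E_\nu$,
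$$
\overline P_N(E_\nu)=\frac1{N-k}\sum_{\nu=k}^{N-1}P_\nu(E_\nu).
$$
A lower bound on the delay under $\overline P_N$ holds in particular for the worst change-point. Our upper bounds hold for every change-point.

\subsection{A change from $I(0)$ to $I(1)$}

Put
$$
I_{\nu,j}=-\sum_{i=1}^j\log f(\bY_{\nu+i}).
$$
This quantity measures how unlikely the first $j$ observations after the change would be for the in-control process. The key fact is that both $I_{\nu,j}$ and our control statistic follow the accumulated holding cost.

\begin{lemma}\label{Info}
Fix $A>0$ and let $n=\trunc{Ad_\nu}$. Under $P_\nu$, as $\nu\to\infty$,
\begin{itemize}
\item[(i)] $J_{\nu,\trunc{d_\nu s}}/\log\nu\Rightarrow\Lambda(s)$ in $D[0,A]$,
\item[(ii)] $\max_{1\le j\le n}|I_{\nu,j}-J_{\nu,j}|=o_P(\log\nu)$,
\item[(iii)] $\max_{1\le j\le n}|W_{\nu+j}-J_{\nu,j}|=o_P(\log\nu)$.
\end{itemize}
Moreover, $D_\nu(a)/d_\nu\stackrel d\to\tau(a)$, jointly for any finite number of values $a>0$.
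\end{lemma}

\begin{proof}
Write $d=d_\nu$ and $b=\sigma\sqrt d$. Then $dV(b)\sim\log\nu$ by (\ref{dnu}), and also $\log\log\nu=o(b)$ and $b=o(\log\nu)$. The law of $(\bX_\nu,u_{\nu+1},u_{\nu+2},\dots)$ does not depend on $\nu$. So (\ref{FCLT}) gives
\begin{equation}\label{Bnu}
Y_{\nu+\trunc{ds}}/b\Rightarrow B(s)\qquad\text{on compact intervals.}
\end{equation}

\emph{Step 1: most times are steady.} Fix $0<\delta<1<K$ and let
$$
E=\big\{\|\bX_\nu\|\le Kb,\ \max_{j\le n}|Y_{\nu+j}|\le Kb\big\}.
$$
Then $\lim_{K\to\infty}\liminf_\nu P_\nu(E)=1$, and on $E$ we have $\|\bY_{\nu+j}\|\le Kb$ for all $j\le n$. Let $m=\trunc{(Kb)^{1/2}}$. Call an index $j\le n$ \emph{regular} if
$$
j>m,\qquad\sum_{i<m}|u_{\nu+j-i}|\le(\delta b)^{3/4},\qquad|Y_{\nu+j}|\ge\delta b .
$$
On $E$ and for large $\nu$, every regular $j$ satisfies $\bY_{\nu+j}\in\calH$, $\chi_{\nu+j}=1$ and $|Z_{\nu+j}|\ge\log\log(\nu+j)$.

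By Markov's inequality, the expected number of indices violating one of the first two requirements is at most $m+nmE|u_0|(\delta b)^{-3/4}=o(d)$. By (\ref{Bnu}), the number violating the third, divided by $d$, converges in law to the time spent by $B$ in $(-\delta,\delta)$ up to time $A$. Hence the number $n_0$ of irregular indices satisfies
\begin{equation}\label{irr}
\lim_{\delta\downarrow0}\limsup_{\nu\to\infty}P_\nu(n_0>\eps d)=0\qquad\text{for all }\eps>0\text{ and }K>1.
\end{equation}

\emph{Step 2: the estimated costs are accurate.} Let $L_\nu$ be the largest number of the values $Z_{\nu+1},\dots,Z_{\nu+n}$ that coincide. These values come from observations $Y_{\nu+j}/b$ in an interval of length $1/b\to0$. The occupation measure of $B$ has no atoms, so (\ref{Bnu}) implies $L_\nu=o_P(d)$. For $\nu<t\le\nu+n$,
$$
M_{\nu+1}(z)\le M_t(z)\le M_{\nu+1}(z)+L_\nu .
$$
The function $M_{\nu+1}$ depends on $Y_1,\dots,Y_\nu$ only, so Lemma~\ref{Runs} applies to it. The left inequality and part (i) of that lemma give
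\begin{equation}\label{vup}
\widehat v_t(z)\le(1+o_P(1))\,v(z)
\end{equation}
uniformly in these $t$ and in $|z|\ge\log\log t$. Now let $\delta b-1\le|z|\le Kb+1$. Then $\log\nu/v(z)$ is at least a constant multiple of $d$, whereas $|z|^{3/2}=O(d^{3/4})$ and $L_\nu=o_P(d)$. So the right inequality and Lemma~\ref{Runs}(ii) show that $\widehat v_t(z)=(1+o_P(1))v(z)$ uniformly in this range.

\emph{Step 3: comparison of the sums.} Let $\xi_t^0=\eins(\chi_t=1,|Z_t|\ge\log\log t)\,\widehat v_t(Z_t)$, and consider the three quantities
$$
v(Y_{\nu+j}),\qquad-\log f(\bY_{\nu+j}),\qquad\xi^0_{\nu+j}.
$$
On $E$, uniformly in regular $j$, each of them equals $V(b)[h(Y_{\nu+j}/b)+o_P(1)]$. This follows from regular variation, (A2) and Step~2. On $E$, apart from an event of vanishing probability, each of them is bounded in modulus by $C_KV(b)+CQ(\bY_{\nu+j})$ for all $j\le n$, where $C_K$ does not depend on $\delta$. This follows from (A1) and (\ref{vup}).

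The increments of $\{Y_t\}$ have bounded second moments, so $\sum_{j\le n}Q(\bY_{\nu+j})=O_P(d)=o_P(\log\nu)$. The irregular indices thus contribute at most $C_Kn_0V(b)+o_P(\log\nu)$ to each of the three sums. Use (\ref{irr}), and let first $\nu\to\infty$, then $\delta\downarrow0$ and then $K\to\infty$. We find that, uniformly in $j\le n$,
$$
J_{\nu,j},\quad I_{\nu,j}\quad\text{and}\quad\sum_{i=1}^j\xi^0_{\nu+i}\qquad\text{all equal}\qquad V(b)\sum_{i=1}^jh(Y_{\nu+i}/b)+o_P(\log\nu).
$$
This proves (ii). It also proves (i), by (\ref{Bnu}) and the continuous mapping theorem, since $h$ is locally bounded and continuous except possibly at $0$, where $B$ spends no time.

For (iii), note that $\xi_t\le\xi_t^0$ and $\xi_t^0\ge0$. Hence
$$
\sum_{i=1}^j\xi_{\nu+i}\le W_{\nu+j}\le\max(W_\nu,0)+\sum_{i=1}^j\xi^0_{\nu+i}.
$$
Here $\max(W_\nu,0)=O_P(1)$ by Theorem~\ref{Size}, and
$$
\sum_{i\le n}(\xi^0_{\nu+i}-\xi_{\nu+i})\le\sum_{i\le n}\big[1+2\log(2+|u_{\nu+i}|)\big]=O_P(d).
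$$
This gives (iii). The last assertion follows from (i), because $A$ is arbitrary and $\Lambda$ is continuous, strictly increasing and unbounded.
\end{proof}

In the following theorem the stopping times may be randomised, may use the unobserved past, and may be designed for the true laws of both regimes.

\begin{theorem}\label{Lower}
For every sequence of $\{\calF_t\}$-stopping times $T_N$ and every $\eps\in(0,1)$,
\begin{equation}\label{LB1}
\overline P_N\big(\nu<T_N\le\nu+(1-\eps)D_\nu\big)\to0,\qquad N\to\infty .
\end{equation}
Consequently, for every $x>0$,
\begin{equation}\label{LB2}
\limsup_{N\to\infty}\overline P_N(0<T_N-\nu\le xd_N)\le P(\tau\le x).
\end{equation}
\end{theorem}

\begin{proof}
By conditioning on the randomisation we may assume that there is none. The history $\bY_\nu$ has the same law under $P_\nu$ and $P_\infty$. Given $\bY_\nu$, the vector $(Y_{\nu+1},\dots,Y_{\nu+j})$ has density $\exp(-I_{\nu,j})$ under $P_\infty$. Under $P_\nu$ it has a density bounded by $C_0^j$, by (A3). Therefore
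$$
P_\nu(T_N=\nu+j,\ I_{\nu,j}\le y)\le C_0^je^y\,P_\infty(T_N=\nu+j)
$$
for every real $y$. For any $n$, the value of $T_N$ lies in at most $n$ of the intervals $(\nu,\nu+n]$. Summing over $j\le n$ and averaging over $\nu$, we obtain
\begin{equation}\label{COM}
\overline P_N(\nu<T_N\le\nu+n,\ I_{\nu,T_N-\nu}\le y)\le\frac{n\,C_0^ne^y}{N-k}.
\end{equation}

Let $\eta>0$. Choose $A<\infty$ and $a<1$ such that $P(\tau<A,\ (1-\eps)\tau<\tau(a))>1-\eta$. Let $a'\in(a,1)$ and $n=\trunc{2Ad_N}$. By Lemma~\ref{Info}, for large $N$ and all $\nu\in[k,N)$, the event
$$
D_\nu\le n,\qquad(1-\eps)D_\nu<D_\nu(a),\qquad\max_{j\le n}|I_{\nu,j}-J_{\nu,j}|\le(a'-a)\log N
$$
has $P_\nu$-probability at least $1-2\eta$. On this event, $\nu<T_N\le\nu+(1-\eps)D_\nu$ implies $T_N\le\nu+n$ and $I_{\nu,T_N-\nu}\le a'\log N$. So by (\ref{COM}) the probability in (\ref{LB1}) is at most
$$
2\eta+\frac{n\,C_0^nN^{a'}}{N-k}.
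$$
The second term tends to zero because $n=o(\log N)$. This proves (\ref{LB1}). It follows that the left side of (\ref{LB2}) is at most $P((1-\eps)\tau\le x)$, and we let $\eps\downarrow0$.
\end{proof}

The theorem needs no constraint on the type I error, since a signal given before the change does not count as a detection. The next result shows that the bound is sharp even for procedures whose type I error vanishes.

\begin{theorem}\label{Upper}
Let $c>1$. As $k\to\infty$ we have $P_\infty(R_k(c)<\infty)\to0$. For every sequence of change-points $\nu=\nu_k\ge k$, under $P_\nu$,
$$
\frac{R_k(c)-\nu}{D_\nu(c)}\stackrel P\to1\qquad\text{and}\qquad
\frac{R_k(c)-\nu}{d_\nu}\stackrel d\to\left(\frac{c}{\int_0^1h(B(r))\,dr}\right)^{2/(2+p)}.
$$
\end{theorem}

\begin{proof}
The first assertion is contained in Theorem~\ref{Size}. It implies $P_\nu(R_k(c)\le\nu)=P_\infty(R_k(c)\le\nu)\to0$. Fix $\eta\in(0,c)$. The ratio $D_\nu(c+\eta)/d_\nu$ is tight, and $\log(\nu+Ad_\nu)/\log\nu\to1$ for every $A$. So Lemma~\ref{Info}(iii) shows that, with probability tending to one,
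\begin{align*}
W_{\nu+j}&<c\log(\nu+j)\quad\text{for }1\le j<D_\nu(c-\eta),\\
W_{\nu+j}&\ge c\log(\nu+j)\quad\text{for }j=D_\nu(c+\eta).
\end{align*}
Thus, with probability tending to one,
\begin{equation}\label{sandwich}
D_\nu(c-\eta)\le R_k(c)-\nu\le D_\nu(c+\eta).
\end{equation}
After division by $d_\nu$, the two bounds and $D_\nu(c)$ converge jointly to $\tau(c-\eta)$, $\tau(c+\eta)$ and $\tau(c)$. Let $\eta\downarrow0$, and use (\ref{tau}) and the continuity of $\tau(\cdot)$.
\end{proof}

Since $c^{2/(2+p)}\le c$, the two theorems give the following comparison. The procedure and the factor $c'$ are the same for all models satisfying our assumptions.

\begin{corollary}\label{Opt}
Let $1<c<c'$. For every sequence of stopping times $T_N$ and every $x>0$,
$$
\limsup_{N\to\infty}\overline P_N(0<T_N-\nu\le xd_N)\le\liminf_{N\to\infty}\min_{k\le\nu<N}P_\nu\big(0<R_k(c)-\nu\le c'xd_N\big).
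$$
\end{corollary}

\begin{proof}
The left side is at most $P(\tau\le x)$. The right side is at least $P(c^{2/(2+p)}\tau<c'x)$, which is at least $P(\tau\le x)$.
\end{proof}

\begin{remark}
For a given model, a diagonal argument provides control limits $c_k\downarrow1$ such that the type I error tends to zero and $(R_k(c_k)-\nu)/D_\nu\to1$ in probability, uniformly in $\nu\ge k$. Thus $D_\nu$ is exactly the first-order minimal delay, and its limit law on the scale $d_\nu$ is that of $\tau$.
\end{remark}

\begin{remark}
The control limit cannot be taken below one. Let $c+\eta<1$. The upper bound in (\ref{sandwich}) still holds with probability tending to one, and $\tau(c+\eta)<\tau$ a.s. So (\ref{LB1}) forces $\overline P_N(R_k(c)>\nu)\to0$. This implies $P_\infty(R_k(c)<N)\to1$.
\end{remark}

\subsection{Nearly integrated processes}

So far the in-control process was fixed. For Gaussian autoregressions we can follow the minimal delay up to the local-to-unity region. Let
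$$
X_t=(1-\rho)X_{t-1}+e_t,\qquad u_t=e_t,
$$
be stationary, with i.i.d.\ $N(0,\sigma^2)$ errors and $\rho=\rho_N\in(0,1]$ such that $N\rho\to\infty$. Put
$$
d_N^*=\rho^{-1}\sqrt{2\log(N\rho)},\qquad\tau^*=\Big(\int_0^1B(r)^2\,dr\Big)^{-1/2}.
$$
Let $\widehat\rho$ and $\widehat\sigma^2$ be the least squares estimator and the mean squared residual computed from $Y_1,\dots,Y_k$. With $\Delta Y_t=Y_t-Y_{t-1}$ define
$$
\widehat\lambda_t=\big(\widehat\rho\,Y_{t-1}\Delta Y_t+\widehat\rho^{\,2}Y_{t-1}^2/2\big)/\widehat\sigma^2 .
$$
Let $R^*_N(c)$ be the first time $t$ at which $\sum_{s<i\le t}\widehat\lambda_i\ge c\log(N\widehat\rho)$ for some $s<t$ in the grid $\{k+l\lceil1/\widehat\rho\,\rceil:0\le l\le\lceil N\widehat\rho\,\rceil\}$. If $N\widehat\rho\le1$, put $R_N^*(c)=\infty$.

\begin{theorem}\label{Near}
Let $x>0$ and $c>1$.
\begin{itemize}
\item[(i)] Every sequence of stopping times satisfies
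$$\limsup_{N\to\infty}\overline P_N(0<T_N-\nu\le xd_N^*)\le P(\tau^*\le x).$$
\item[(ii)] We have $P_\infty(R_N^*(c)<\infty)\to0$ and
$$\liminf_{N\to\infty}\min_{k\le\nu<N}P_\nu(0<R_N^*(c)-\nu\le xd_N^*)\ge P(\sqrt c\,\tau^*<x).$$
\end{itemize}
\end{theorem}

\begin{proof}
Write $\ell=\log(N\rho)$ and $d=d_N^*$. The log-likelihood ratio of $P_\nu$ to $P_\infty$ at time $\nu+j$ is $L_j=\sum_{i=1}^j\lambda_{\nu+i}$, where $\lambda_t$ is $\widehat\lambda_t$ with the true parameters inserted. We have $X_\nu^2=O_P(1/\rho)=o_P(d)$, so (\ref{Bnu}) holds with $b=\sigma\sqrt d$. By Doob's inequality, the terms $\rho Y_{t-1}\Delta Y_t$ contribute $O_P(\rho d)=o_P(\ell)$ to $L_{\trunc{ds}}$, uniformly for $s$ in compact sets. Since $\rho^2d^2/2=\ell$, it follows that under $P_\nu$
\begin{equation}\label{LLR}
L_{\trunc{ds}}/\ell\Rightarrow\int_0^sB(r)^2\,dr .
\end{equation}

(i) Let $a<1$. The argument leading to (\ref{COM}) gives
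$$
\overline P_N(0<T_N-\nu\le xd,\ L_{T_N-\nu}\le a\ell)\le\frac{xd\,e^{a\ell}}{N-k}=O\big((N\rho)^{a-1}\sqrt\ell\big)\to0 .
$$
By (\ref{LLR}), the upper limit in (i) is at most $P(\int_0^xB(r)^2dr\ge a)$. Let $a\uparrow1$ and use Brownian scaling.

(ii) The sum $\sum_{t<k}X_t^2$ has mean of order $N/\rho$, and its variance divided by its squared mean is $O(1/(N\rho))$. Hence $\widehat\rho-\rho=O_P(\sqrt{\rho/N})=o_P(\rho)$, and $\widehat\sigma^2\to\sigma^2$ in probability. Fix $\theta\in(1/c,1)$. For $t>k$,
$$
\log E_\infty(e^{\theta\widehat\lambda_t}\mid\calF_{t-1})=\frac{\theta\widehat\rho^{\,2}Y_{t-1}^2}{\widehat\sigma^2}\Big[\frac12-\frac{\rho}{\widehat\rho}+\frac{\theta\sigma^2}{2\widehat\sigma^2}\Big].
$$
The bracket is $\calF_k$-measurable and converges in probability to $(\theta-1)/2<0$. When it is negative, $\exp(\theta\sum_{s<i\le t}\widehat\lambda_i)$ is a supermartingale for each grid point $s$. The maximal inequality then bounds the conditional probability of a false alarm by $(N\widehat\rho+2)(N\widehat\rho)^{-\theta c}$, which tends to zero in probability.

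Under $P_\nu$ the first grid point $s\ge\nu$ satisfies $s-\nu=o_P(d)$. Therefore $\ell^{-1}\sum_{s<i\le\nu+xd}\widehat\lambda_i$ converges in law to $\int_0^xB(r)^2dr$, as in (\ref{LLR}). Since $\log(N\widehat\rho)/\ell\to1$ in probability, the assertion follows.
\end{proof}

The minimal delay thus grows from the order $\sqrt{\log N}$ for a fixed root towards the order $N$ as $\rho$ approaches the local-to-unity scale $1/N$.

\subsection{Monitoring the full $I(0)$ class}

Some restriction on the in-control process is necessary for delays as short as $d_N$. Call a triangular array $I(0)$ if its partial sums satisfy (\ref{FCLT}) for some $\sigma$. This is the definition of Steland (2007), extended to arrays as in M\"uller (2008). Say that stopping times $T_N$ based on the observations have \emph{level $\alpha$ on the $I(0)$ class} if $\limsup_NP(T_N\le N)\le\alpha$ for every such array. Part (i) below uses a perturbation argument in the spirit of M\"uller's impossibility theorem. The rate in part (ii) is the one found by Horv\'ath, Liu and Lu (2020) for their unweighted detector.

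\begin{theorem}\label{Bare}
In model (\ref{CPM}) let $\{X_t\}$ be $I(0)$. Conditions (A1)--(A3) are not assumed.
\begin{itemize}
\item[(i)] If $T_N$ has level $\alpha$ on the $I(0)$ class and $n_N=o(N^{1/3})$, then
$$\limsup_{N\to\infty}\max_{k\le\nu\le N-n_N}P_\nu(T_N\le\nu+n_N)\le\alpha .$$
\item[(ii)] For $\eta>0$ the stopping time $T_N=\min\{t\ge k:|\sum_{t-\sqrt N<i\le t}Y_i|\ge\eta\sqrt N\}$ has level $0$ on the $I(0)$ class. For every $x>0$,
$$\liminf_{N\to\infty}\min_{k\le\nu<N}P_\nu(0<T_N-\nu\le xN^{1/3})\ge P\Big(\sigma\Big|\int_0^xB(r)\,dr\Big|>\eta\Big).$$
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\nu=\nu_N$ attain the maximum. Consider the array which follows (\ref{CPM}) up to time $\nu+n_N$ and equals $X_t$ afterwards. Its partial sums differ from those of $\{X_t\}$ by at most
$$
\sum_{j\le n_N}|Y_{\nu+j}-X_{\nu+j}|=O_P(n_N^{3/2})=o_P(\sqrt N).
$$
So this array is $I(0)$. The event $\{T_N\le\nu+n_N\}$ has the same probability for it as under $P_\nu$.

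(ii) The limit in (\ref{FCLT}) is continuous. Hence, for an $I(0)$ array, all sums of at most $\sqrt N+1$ consecutive terms are uniformly $o_P(\sqrt N)$. This gives the level. Under $P_\nu$, the moving sum at time $\nu+\trunc{xN^{1/3}}$ therefore equals $\sum_{1\le j\le xN^{1/3}}Y_{\nu+j}+o_P(\sqrt N)$. Divided by $\sqrt N$, it converges in law to $\sigma\int_0^xB(r)\,dr$.
\end{proof}

The bound in (ii) tends to one as $\eta\downarrow0$, so $N^{1/3}$ is the exact rate on this class. The proof of (i) also shows that the normalised partial sum process is asymptotically unaffected during the first $o(N^{1/3})$ observations after the change. Detectors which are continuous functionals of that process cannot approach the delay $d_N$.

\subsection{A change from $I(1)$ to $I(0)$}

In the models considered by Steland (2007) the reverse problem is much easier, because the series falls back from a level of order $\sqrt N$. Let $Y_t=u_1+\dots+u_t$ for $t\le\nu=\trunc{\vartheta N}$, where $\kappa<\vartheta<1$, condition (\ref{FCLT}) holds and $E|u_0|^{2+\delta}<\infty$ for some $\delta>0$. Suppose that $Y_{\nu+1}=\phi Y_\nu+O_P(1)$ with $|\phi|<1$. This covers his autoregressive model and, with $\phi=0$, his $I(1)$-to-$I(0)$ model. Stop at the first $t\ge k$ with $|\Delta Y_t|>\sqrt N/\log N$. Without a change, Markov's inequality bounds the probability of stopping by time $N$ by $O(N^{-\delta/2}(\log N)^{2+\delta})$. With a change, $\Delta Y_{\nu+1}/\sqrt N$ has a nondegenerate normal limit. Hence the delay equals one with probability tending to one.

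If instead the series stays near the level reached at time $\nu$, its differences change from one stationary law to another. That problem is of the classical type studied by Lai (1998), and we do not pursue it.

\section{Examples}\label{Examples}

In each example we consider a strictly stationary and ergodic solution with finite variance, driven by i.i.d.\ errors $e_t$ which are independent of the past and have density $g$. The conditional densities are bounded, so (A3) holds for $u_t=X_t$. It also holds for $u_t=e_t$, and for any sequence independent of $\{X_t\}$ with bounded conditional densities. Splitting the sums into dyadic blocks gives, for $\beta>0$ and $m\ge1$,
\begin{equation}\label{dyadic}
\sum_{j\ge m}j^{-1-\beta}|y_j|\le C_\beta m^{-\beta}\|\by\|,\qquad\sum_{j\ge1}j^{-1-\beta}y_j^2\le C_\beta\|\by\|^2 .
\end{equation}

\begin{example}[Linear processes]\label{Lin}
Let $X_t=\mu+\sum_{j\ge1}\phi_jX_{t-j}+e_t$, where $|\phi_j|=O(j^{-1-\beta})$ and $\bar\phi=1-\sum_j\phi_j\ne0$. This includes all causal and invertible ARMA models. Suppose that $\log g$ is locally bounded and that $-\log g(x)/V(|x|)$ has finite positive limits as $x\to\pm\infty$.

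By (\ref{dyadic}), the residual $y_0-\mu-\sum_j\phi_jy_j$ is $O(1+\|\by\|)$, which gives (A1). On $\calH$ the residual equals
$$
\bar\phi\,y_0+O\big(|y_0|^{3/4}+|y_0|^{1-\beta/2}\log|y_0|\big).
$$
So (A2) holds with $v(y)\sim-\log g(\bar\phi y)$.
\end{example}

\begin{example}[GARCH errors]\label{Garch}
Let $X_t=\sum_{j=1}^r\phi_jX_{t-j}+\epsilon_t$ with $\bar\phi\ne0$, where $\epsilon_t=s_te_t$ and
$$
s_t^2=\alpha_0+\sum_{j\ge1}\alpha_j\epsilon_{t-j}^2,\qquad\alpha_0,\alpha_1>0,\quad0\le\alpha_j=O(j^{-1-\beta}).
$$
Suppose $-C\le-\log g(x)\le C(1+x^2)$, as for normal and Student errors. We have $-\log f(\bX_t)=\log s_t-\log g(\epsilon_t/s_t)$. With $q=r+1$ and a constant $C'$,
$$
\alpha_0+\alpha_1\epsilon_{t-1}^2\le s_t^2\le C'(1+\|\bX_t\|^2),\qquad\epsilon_t^2\le2\epsilon_{t-1}^2+C'Q(\bX_t),
$$
where the upper bound on $s_t^2$ uses (\ref{dyadic}). These inequalities hold for every history, and they give (A1) with $V(x)=\log(3+x)$. On $\calH$ both $\epsilon_t$ and $\epsilon_{t-1}$ are asymptotic to $\bar\phi y_0$. Hence $\epsilon_t/s_t$ is bounded and $\log s_t\sim\log|y_0|$. So (A2) holds with $v(y)=\log(3+|y|)$.
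\end{example}

\begin{example}[Threshold and random coefficient models]
Let $X_t=\phi_\pm X_{t-1}+e_t$, where the coefficient is chosen by the sign of $X_{t-1}$, $\phi_\pm\ne1$, and $g$ is as in Example~\ref{Lin}. The argument given there yields (A1) and (A2) with $v(y)\sim-\log g((1-\phi_\pm)y)$ as $y\to\pm\infty$.

Next let $X_t=(\phi+b_t)X_{t-1}+e_t$ with independent centred normal $b_t$ and $e_t$ of variances $s_b^2,s_e^2>0$. The conditional law is $N(\phi y_1,s_e^2+s_b^2y_1^2)$. The argument of Example~\ref{Garch} yields (A1) and (A2) with $v(y)=\log(3+|y|)$.
\end{example}

Solving (\ref{dnu}) gives the minimal delays in Table~\ref{Tab}. There $\omega^2=\operatorname{Var}(e_0)/\bar\phi^2$ is the long-run variance of the in-control process.

\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lcc}\hline
In-control process & Scale $d_N$ & Limit law $\tau$\\ \hline
Linear, normal errors & $(\omega/\sigma)\sqrt{2\log N}$ & $(\int_0^1B^2)^{-1/2}$\\
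Linear, $g(x)\propto e^{-|x/s|^p}$, $p>0$ & $\big(|s/(\bar\phi\sigma)|^p\log N\big)^{2/(2+p)}$ & $(\int_0^1|B|^p)^{-2/(2+p)}$\\
Linear, Student $t_a$ errors, $a>2$ & $2\log N/((a+1)\log\log N)$ & $1$\\
GARCH errors, random coefficients & $2\log N/\log\log N$ & $1$\\ \hline
\end{tabular}
\medskip
\caption{The minimal delay is asymptotically distributed as $d_N\tau$.}\label{Tab}
\end{table}

Formula (\ref{intro}) is the first row with $\omega=\sigma/(1-\phi)$. In Steland's model $u_t=X_t$ we have $\omega=\sigma$, so for centred Gaussian ARMA processes the minimal delay $(2\log N/\int_0^1B^2)^{1/2}$ contains no parameter at all. The Cameron--Martin formula $E\exp(-\lambda\int_0^1B^2)=(\cosh\sqrt{2\lambda})^{-1/2}$ gives the mean of the limit law,
$$
E\tau^*=\sqrt{2/\pi}\int_0^\infty(\cosh x)^{-1/2}\,dx=\frac{\Gamma(1/4)}{\sqrt2\,\Gamma(3/4)}\approx2.09 .
$$

\section{Conclusions}

The earliest time at which a unit root can be detected is the time at which the holding costs accumulated since the change reach $\log N$. This delay is of smaller order than $\log N$. Its rate is set by the tails of the in-control process and by conditional heteroskedasticity, and for regularly varying costs with $p>0$ it has a nondegenerate limit law. Ignorance of the two regimes costs nothing to first order, since a procedure based on longest runs comes within any factor $c>1$ of the bound.

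The results are first-order limits in distribution, and we make no claim about expected delays or small samples. The terms neglected in (\ref{score}) become negligible only slowly. Second-order terms and finite-sample calibration remain open, as does a nonparametric version of Theorem~\ref{Near}.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Astill, S., Harvey, D.I., Leybourne, S.J., Sollis, R. and Taylor, A.M.R. (2018). Real-time monitoring for explosive financial bubbles. \emph{J. Time Ser. Anal.} 39, 863--891.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). \emph{Regular Variation}. Cambridge University Press.

Busetti, F. and Taylor, A.M.R. (2004). Tests of stationarity against a change in persistence. \emph{J. Econometrics} 123, 33--66.

Chu, C.-S.J., Stinchcombe, M. and White, H. (1996). Monitoring structural change. \emph{Econometrica} 64, 1045--1065.

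Dickey, D.A. and Fuller, W.A. (1979). Distribution of the estimators for autoregressive time series with a unit root. \emph{J. Amer. Statist. Assoc.} 74, 427--431.

Erd\H{o}s, P. and R\'enyi, A. (1970). On a new law of large numbers. \emph{J. Analyse Math.} 23, 103--111.

Horv\'ath, L., Liu, Z. and Lu, S. (2020). Sequential monitoring of changes in housing prices. arXiv:2002.04101.

Horv\'ath, L. and Trapani, L. (2023). Real-time monitoring with RCA models. arXiv:2312.11710.

Kim, J.-Y. (2000). Detection of change in persistence of a linear time series. \emph{J. Econometrics} 95, 97--116.

Kwiatkowski, D., Phillips, P.C.B., Schmidt, P. and Shin, Y. (1992). Testing the null hypothesis of stationarity against the alternative of a unit root. \emph{J. Econometrics} 54, 159--178.

Lai, T.L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44, 2917--2929.

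Lai, T.L. and Siegmund, D. (1983). Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.} 11, 478--485.

Liang, Y., Tartakovsky, A.G. and Veeravalli, V.V. (2021). Quickest change detection with non-stationary post-change observations. arXiv:2110.01581.

Lorden, G. (1971). Procedures for reacting to a change in distribution. \emph{Ann. Math. Statist.} 42, 1897--1908.

Moustakides, G.V. (2004). Optimality of the CUSUM procedure in continuous time. \emph{Ann. Statist.} 32, 302--315.

M\"uller, U.K. (2008). The impossibility of consistent discrimination between I(0) and I(1) processes. \emph{Econometric Theory} 24, 616--630.

Nagai, K., Nishiyama, Y. and Hitomi, K. (2018). Sequential test for unit root in AR(1) model. KIER Discussion Paper 1003, Kyoto University.

Page, E.S. (1954). Continuous inspection schemes. \emph{Biometrika} 41, 100--115.

Pergamenchtchikov, S. and Tartakovsky, A.G. (2015). Asymptotically optimal pointwise and minimax quickest change-point detection for dependent data. arXiv:1510.02903.

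Steland, A. (2007). Monitoring procedures to detect unit roots and stationarity. \emph{Econometric Theory} 23, 1108--1135. arXiv:1001.1831.

Trapani, L. and Whitehouse, E. (2020). Sequential monitoring for cointegrating regressions. arXiv:2003.12182.

\endgroup
\end{document}
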